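\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FOMC}{\mathrm{FOMC}}
\newcommand{\WFOMC}{\mathrm{WFOMC}}
\newcommand{\PPone}{\#\mathrm{P}_1}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Lad}{\mathsf{Lad}}
\newcommand{\Fan}{\mathsf{Fan}}

\title{Ladders, Fans, and a Dichotomy for\\ Weighted First-Order Model Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
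\maketitle

\begin{abstract}
Symmetric weighted first-order model counting asks for the total weight of the models of a fixed sentence on the domain $[n]$. For conjunctive queries without self-joins, Beame, Van den Broeck, Gribkoff and Suciu gave a polynomial-time algorithm in the $\gamma$-acyclic case. They left the boundary of tractability open and suggested that it might be $\beta$-acyclicity.

We determine this boundary, for relations of arbitrary arity and with the weights given as part of the input. If the hypergraph of the query contains no cycle and neither of two four-vertex hypergraphs, the \emph{ladder} and the \emph{fan}, then the problem is solvable in polynomial time. Otherwise it is $\PPone$-hard. The ladder and the fan are $\beta$-acyclic, so the boundary lies strictly between $\gamma$-acyclicity and $\beta$-acyclicity.

The algorithm rests on a decomposition theorem for hypergraphs, and it applies to all universal sentences built from the atoms of a tractable query. As consequences, we classify the queries whose number of answers on a random database has an efficiently computable distribution, and we obtain conjunctive queries whose unweighted model-counting functions are $\PPone$-complete.
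\end{abstract}

\section{Introduction}\label{sec:intro}

Can one tell, by looking at a specification, whether the structures it describes can be counted efficiently? Following \citet{wilf1982} and \citet{pak2018}, we call an enumeration problem efficiently solvable if the objects of size $n$ can be counted in time polynomial in $n$. First-order model counting makes the question precise: the specification is a fixed sentence, and the objects are its models on $[n]=\{1,\dots,n\}$. In the weighted version, each tuple carries a weight that depends only on its relation symbol. This is the computational problem behind lifted probabilistic inference.

Most known answers concern whole fragments. Every two-variable sentence is tractable \citep{vandenbroeck2011,vandenbroeck2014}, even with counting quantifiers \citep{kuzelka2021}. Some three-variable sentence is hard for $\PPone$, the class of counting problems with unary input \citep{beame2015}. With unary function symbols, \citet{kuzelka2026} proves tractability for one variable and one function, and constructs hard sentences once a second variable or a second function is present. Hardness results of this kind show that a fragment contains a hard sentence, built to simulate a machine. They do not say which sentences of the fragment are hard.

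The natural first class in which to ask for such a classification is that of conjunctive queries without self-joins. When every tuple has its own probability, these queries are classified by the dichotomy theorem of \citet{dalvi2007}. The symmetric case was taken up by \citet{beame2015}. They proved that $\gamma$-acyclic queries are tractable and that some further queries are tractable too. They also gave evidence that $\beta$-cyclic queries are hard, and observed that the tractable queries could well be exactly the $\beta$-acyclic ones.

We complete the classification, and the answer differs from the suggested one. Besides cycles, there are exactly two minimal sources of hardness:
\begin{align*}
Q_{\Lad}&=\exists u\,\exists x\,\exists y\,\exists v:\ A(u,x)\wedge L(u,x,y)\wedge R(x,y,v)\wedge C(y,v),\\
Q_{\Fan}&=\exists u\,\exists x\,\exists y\,\exists v:\ A(u,x)\wedge B(x,y)\wedge C(y,v)\wedge D(u,x,y,v).
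\end{align*}
Both queries are $\beta$-acyclic. We prove that a query is $\PPone$-hard if deleting variables and atoms can turn it into a cycle, $Q_{\Lad}$ or $Q_{\Fan}$. Every other query is tractable.

The positive half comes from a structural theorem. A hypergraph that avoids these patterns either has a vertex common to all its nontrivial edges, or splits into two smaller hypergraphs that interact through one set of vertices. Each alternative gives a polynomial-time recursion.

The negative half has to find a computation inside a query that was not designed to contain one. The ladder and the fan are the difficult cases, because the information we can extract from them concerns only the vertex degrees of a bipartite graph. We show that degrees suffice. Modulo a suitable prime power, the number of bipartite graphs obeying certain degree constraints is determined by the most symmetric ones, and these encode the accepting computations of a machine.

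Section~\ref{sec:background} gives the definitions, and Section~\ref{sec:dichotomy} states the dichotomy with its consequences. Sections~\ref{sec:tractable} and~\ref{sec:hardness} describe its two halves. Section~\ref{sec:discussion} discusses what remains open, Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:proofs} contains the proofs.

Weights are part of the input throughout, as in the hardness results of \citet{kuang2025}. We do not classify the complexity for one fixed choice of weights, apart from the unweighted queries of Corollary~\ref{cor:unweighted}.

\section{Background}\label{sec:background}

\subsection{Queries and Hypergraphs}

A \emph{query} in this paper is a sentence
\[
Q=\exists\bar x:\ R_1(\bar x_1)\wedge\dots\wedge R_m(\bar x_m)
\]
with pairwise distinct relation symbols and without constants or equality. Every atom contains a variable, and every variable occurs in an atom. We also assume that no variable is repeated within an atom. This loses nothing, since the tuples that violate a repetition are irrelevant to $Q$ and contribute an explicit factor to every count.

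A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a finite family $E$ of subsets of $V$, with repetitions allowed. The hypergraph $H(Q)$ has the variables of $Q$ as vertices and one edge for each atom. The \emph{trace} of an edge $e$ on $W\subseteq V$ is $e\cap W$. We say that $H$ \emph{contains} $H'$ if, up to isomorphism, $H'$ is obtained by choosing a set $W\subseteq V$ and some of the edges, and taking their traces on $W$.

\begin{definition}[Tame hypergraphs]\label{def:tame}
The \emph{cycles}, the \emph{ladder} and the \emph{fan} are the hypergraphs with the following edges:
\begin{align*}
\Cyc_k:&\quad \{x_1,x_2\},\ \{x_2,x_3\},\ \dots,\ \{x_k,x_1\}\qquad(k\ge3),\\
\Lad:&\quad \{u,x\},\ \{u,x,y\},\ \{x,y,v\},\ \{y,v\},\\
\Fan:&\quad \{u,x\},\ \{x,y\},\ \{y,v\},\ \{u,x,y,v\}.
\end{align*}
A hypergraph is \emph{tame} if it contains none of them.
\end{definition}

The names refer to the shapes of the vertex--edge incidence graphs. Tameness is preserved by deleting vertices or edges, and it is not affected by edges of size at most one.

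A hypergraph is \emph{$\beta$-acyclic} if it contains no cycle. It is \emph{$\gamma$-acyclic} if, in addition, it does not contain the hypergraph with edges $\{x,y\},\{y,z\},\{x,y,z\}$ \citep{fagin1983}. This last hypergraph is tame, and it is contained in both the ladder and the fan. Hence
\[
\gamma\text{-acyclic}\ \subsetneq\ \text{tame}\ \subsetneq\ \beta\text{-acyclic}.
\]
We use one known theorem about hypergraphs.

\begin{proposition}[\citealp{brouwer1980}]\label{prop:nest}
Every $\beta$-acyclic hypergraph with at least one vertex has a vertex whose incident edges are linearly ordered by inclusion.
\end{proposition}

\subsection{Weighted Model Counting}

Give each relation symbol $R$, of arity $k_R$, two weights $w_R$ and $\bar w_R$. For a sentence $\varphi$, put
\[
\WFOMC(\varphi,n,w,\bar w)=\sum_{\mathcal A\models\varphi}\ \prod_R w_R^{|R^{\mathcal A}|}\,\bar w_R^{\,n^{k_R}-|R^{\mathcal A}|},
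\]
where the sum is over structures with domain $[n]$. The problem $\WFOMC_\varphi$ asks for this value, given $n$ in unary and rational weights. When all weights are $1$, we write $\FOMC(\varphi,n)$. When $\bar w_R=1-w_R$, the value is the probability of $\varphi$ in the random database that contains each $R$-tuple independently with probability $w_R$.

For a query $Q$, let $Z_Q(n;w)$ be the sum of $\prod_R w_R^{|R^{\mathcal A}|}$ over the structures on $[n]$ that \emph{falsify} $Q$. This polynomial has a fixed number of indeterminates and polynomially bounded degree. By interpolation, computing its coefficients is polynomial-time equivalent to $\WFOMC_Q$. The interpolation needs only $\bar w=1$ and positive integer weights $w$ bounded by a polynomial in $n$.

\subsection{Oracle Reductions}

A function belongs to $\PPone$ if it counts the accepting paths of a polynomial-time nondeterministic machine on the inputs $1^n$ \citep{valiant1979}. A problem is \emph{$\PPone$-hard} if every such function is computable in polynomial time with an oracle for it.

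All polynomials that we compute have a fixed number of indeterminates and are given by their lists of coefficients. We also use the Chinese remainder theorem in the following form: an integer in $[0,2^b]$ is determined by its residues modulo the first $b+1$ primes above any bound $N$, and these primes are polynomially bounded in $N+b$.

\section{The Dichotomy}\label{sec:dichotomy}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $Q$ be a conjunctive query without self-joins. If $H(Q)$ is tame, then $\WFOMC_Q$ is solvable in polynomial time. Otherwise $\WFOMC_Q$ is $\PPone$-hard.
\end{theorem}

The theorem is the combination of Theorems~\ref{thm:tractable} and~\ref{thm:hard} below. The criterion can be tested in time polynomial in the size of $Q$. Cycles are detected by repeatedly deleting a vertex as in Proposition~\ref{prop:nest}, and ladders and fans by inspecting four vertices at a time.

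\begin{corollary}[Number of answers]\label{cor:answers}
Let a nonempty set $S$ of the variables of $Q$ be left free, and let $J$ be the number of answers on the random database. Given $n$ and the tuple probabilities, the distribution of $J$ is computable in polynomial time if $H(Q)$ with the additional edge $S$ is tame. Otherwise computing it is $\PPone$-hard.
\end{corollary}

\begin{proof}
Add to $Q$ a new atom on the variables $S$, with tuple probability $\pi$. The resulting Boolean query is false with probability $\mathbb E\,(1-\pi)^J$. This polynomial in $\pi$ determines the distribution of $J$, and conversely. Now apply Theorem~\ref{thm:main}.
\end{proof}

\citet{beame2015} also ask about the complexity of unweighted counting for conjunctive queries. Suppose that $Q$ has $m$ atoms, each of arity at most $\rho$. Let $Q^+$ be obtained by adding $(\rho+1)i$ fresh existentially quantified variables to the $i$-th atom, for every $i$.

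\begin{corollary}[Unweighted counting]\label{cor:unweighted}
The function $n\mapsto\FOMC(Q^+,n)$ is computable in polynomial time if $H(Q)$ is tame, and is $\PPone$-complete otherwise.
\end{corollary}

\begin{proof}
Each tuple of the $i$-th relation of $Q$ has $w_i=2^{n^{(\rho+1)i}}-1$ nonempty sets of extensions. Hence exactly $Z_Q(n;w_1,\dots,w_m)$ structures falsify $Q^+$, which settles the tame case.

Conversely, regard $Z_Q$ as a polynomial in $w_i,\dots,w_m$. Each coefficient is a polynomial in $w_1,\dots,w_{i-1}$ of degree at most $n^\rho$ in each indeterminate, with nonnegative coefficients summing to at most $2^{mn^\rho}$. At the chosen weights its value is at most $2^{2mn^{(\rho+1)i-1}}$, which is less than $w_i$ when $n>2m$. Successive expansions in the bases $w_m,\dots,w_1$ therefore recover all of $Z_Q$ from the single number $\FOMC(Q^+,n)$. This gives hardness. For membership in $\PPone$, guess the structure and evaluate $Q^+$.
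\end{proof}

\subsection{Examples}

\begin{example}[Paths]
The query $R_1(x_0,x_1)\wedge\dots\wedge R_k(x_{k-1},x_k)$ is tame for every $k$. Adding an edge on all its variables leaves it tame for $k\le2$ and creates a fan for $k\ge3$. So, in a random layered graph, the probability that some path crosses all layers is always easy to compute. The distribution of the number of such paths is easy for two steps and $\PPone$-hard for three or more.
\end{example}

\begin{example}[Sliding windows]
The query $\bigwedge_{i=1}^kR_i(x_i,x_{i+1},x_{i+2})$ is $\beta$-acyclic for every $k$. It is tame for $k\le3$. For $k\ge4$, the traces of its first four edges on $\{x_2,x_3,x_4,x_5\}$ form a ladder, and the query is hard.
\end{example}

\section{A Tractable Class of Hypergraphs}\label{sec:tractable}

A \emph{root} of a hypergraph is a vertex that belongs to every edge. A \emph{module} is a set $W\subsetneq V$ with $|W|\ge2$ such that all edges that meet $W$ without being contained in $W$ have the same trace on $W$.

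\begin{theorem}[Decomposition]\label{thm:decomposition}
Let $H$ be a tame hypergraph with at least one vertex, all of whose edges have size at least two. Then $H$ has a root or a module.
\end{theorem}

The resulting algorithm is not limited to conjunctions of atoms. Call a sentence \emph{aligned} if it is a Boolean combination of universal sentences without constants, function symbols or equality, and each relation symbol always occurs with the same list of distinct variables. Its hypergraph has one edge for each relation symbol. Every query is aligned, being the negation of a universal sentence.

\begin{theorem}[Tractability]\label{thm:tractable}
If $\varphi$ is an aligned sentence with a tame hypergraph, then $\WFOMC_\varphi$ is solvable in polynomial time.
\end{theorem}

The proof, in Section~\ref{sec:proof-tractable}, is an induction on the number of variables. A root divides the database into independent slices. A module $W$ communicates with the remaining variables only through the common trace $S$. The assignments to $S$ fall into finitely many types, according to how they extend inside $W$, and the rest of the sentence depends only on how many assignments have each type. Two smaller instances then suffice: one gives the distribution of these numbers, and the other uses them as domain sizes.

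\begin{remark}[Markov logic]
In the usual translation of a Markov logic network, each weighted quantifier-free formula is declared equivalent to a new atom on its variables \citep[see][]{kazemi2016}. If the resulting sentence is aligned and its hypergraph is tame, then Theorem~\ref{thm:tractable} computes the partition function in polynomial time, whatever the number of variables.
\end{remark}

\section{Hardness with a Cycle, a Ladder, or a Fan}\label{sec:hardness}

\begin{theorem}[Hardness]\label{thm:hard}
If $Q$ is a query and $H(Q)$ is not tame, then $\WFOMC_Q$ is $\PPone$-hard.
\end{theorem}

All cases follow from one problem about bipartite graphs. Let $X$ and $Y$ be finite sets, each partitioned into a fixed number of classes, called \emph{sorts}. In a bipartite graph $B\subseteq X\times Y$, let $d_\tau(x)$ be the number of neighbors of $x$ in the sort $\tau$. The \emph{star counts} of $B$ are the numbers
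\[
N_{\sigma,\mu}(B)=\sum_{x\in\sigma}\ \prod_\tau\binom{d_\tau(x)}{\mu_\tau}.
\]
Here $\sigma$ is a sort on either side, and $\mu$ is a vector of nonnegative integers, indexed by the sorts on the opposite side, with sum $1$ or $2$. Thus the star counts record the numbers of edges and of two-edge paths with each pattern of sorts. The \emph{star-counting problem} takes the sizes of the sorts in unary and asks, for every vector of star counts, how many graphs $B$ have that vector.

\begin{theorem}[Star counting]\label{thm:stars}
Every function in $\PPone$ reduces in polynomial time to the star-counting problem with some fixed number of sorts.
\end{theorem}

We outline both proofs. A computation tableau is first written as an exact cover of an interval by translates of finitely many finite sets. The exact cover condition says that certain integers are a permutation of $0,\dots,M-1$. The out-degrees of a transitive tournament have this property, and transitivity can be forced by prescribing the sum of their squares.

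The obstacle is that a bipartite graph has no way to say that a left vertex and a right vertex are the same vertex of a tournament. We supply this identification by symmetry. Vertices are replaced by blocks of prime size $p$, and certain pairs of sorts must be joined by edges of small positive degree. A graph with a largest possible stabilizer under block rotations must then group its blocks into small components, within which the degrees agree. All other graphs disappear modulo a power of $p$.

To pass from star counting to a query, we first show that an oracle for $\WFOMC_Q$ lets us give different weights to different sorts of elements. We can then delete variables and atoms, and so reach a triangle, a ladder or a fan. In each of these, the additional variables can be used to measure the star counts of a graph on $x$ and $y$.

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:tractable} and~\ref{thm:hard} give a dichotomy for hypergraphs as well as for queries. Either every aligned sentence on a given hypergraph is tractable, or already the conjunction of its atoms is hard. They also show that the recursion through roots, modules and edges of size at most one is complete: unless all of $\PPone$ is computable in polynomial time, no other algorithm handles an additional query.

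The hardness theorem uses the freedom to vary the weights. It remains open whether $Q_{\Lad}$, $Q_{\Fan}$ or the triangle query is hard for some fixed rational weights; Corollary~\ref{cor:unweighted} removes the weights only by increasing the arities. We also do not classify queries with self-joins or unions of queries. Our reduction permutes the values of different variables independently, and this symmetry is lost when one relation symbol occurs with different argument lists.

\section{Related Work}\label{sec:related}

The closest work is that of \citet{beame2015}, who posed the problem solved here. Their Theorem~3.6 gives the algorithm for $\gamma$-acyclic queries, and they show that the $\gamma$-cyclic query $R(x,z)\wedge S(x,y,z)\wedge T(y,z)$ is tractable as well. Conditioning on unary relations and factoring over a root are standard rules of lifted inference, and the passage from a $\beta$-cyclic query to a cycle that it contains is due to them. They also construct a particular hard conjunctive query. Theorem~\ref{thm:main} confirms their expectation for $\beta$-cyclic queries, with variable weights, and shows that the converse fails unless $\PPone$ is easy.

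For databases with individual tuple probabilities, \citet{dalvi2007} proved that the tractable queries without self-joins are the hierarchical ones, and later classified all unions of conjunctive queries \citep{dalvi2012}. Their hardness proofs encode an instance in the database, which is impossible when the input is only a domain size and a few weights. In other settings $\beta$-acyclicity does guarantee tractability, for example for negative conjunctive queries \citep{brault2012} and for propositional model counting \citep{brault2015}.

Further tractable classes in symmetric model counting were found by \citet{kazemi2016}, \citet{kuusisto2018} and \citet{kuzelka2021}. \citet{kuang2025} prove hardness for two-variable logic with two linear orders by counting tilings, and \citet{kuzelka2026} proves hardness for sentences with unary functions. The latter paper, which was our starting point, also draws the distinction between fixed weights and weights supplied with the input. Those constructions use axioms or function symbols to lay out a tableau. We use the standard tableau too, but must impose it through degree statistics.

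Several ingredients of our proofs are classical. Reductions by interpolation and modular arithmetic go back to \citet{valiant1979}. Counting modulo a prime by passing to the fixed points of a group action is used, for instance, by \citet{faben2015} for graph homomorphisms, and congruences for numbers of labeled structures were studied by \citet{blatter1984}. Inequality~\eqref{eq:landau} is the easy half of the score-sequence theorem of \citet{landau1953}, in fractional form. A module corresponds to a split of the incidence graph in the sense of \citet{cunningham1982}.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:proof-decomposition} and~\ref{sec:proof-tractable} prove the positive results. Sections~\ref{sec:proof-stars} and~\ref{sec:proof-hard} prove the negative results and can be read independently.

\subsection{Proof of the Decomposition Theorem}\label{sec:proof-decomposition}

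A \emph{host tree} of $H$ is a tree on $V$ in which every nonempty edge of $H$ induces a connected subgraph. To avoid confusion, we call the edges of the tree \emph{links}.

\begin{lemma}\label{lem:host}
Every $\beta$-acyclic hypergraph with at least one vertex has a host tree.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. Take a vertex $u$ as in Proposition~\ref{prop:nest} and a host tree of the hypergraph obtained by deleting $u$. If $u$ lies in an edge of size at least two, attach $u$ to another vertex of the smallest such edge. That vertex belongs to every edge of size at least two containing $u$, so all edges remain connected. Otherwise attach $u$ anywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Let $E(v)$ be the set of edges containing $v$. Choose $x$ with $E(x)$ maximal under inclusion, and then a host tree in which $x$ has the largest possible degree. If this tree is a star centered at $x$, every edge contains $x$, and $x$ is a root. Otherwise the tree contains a path $x,y,y'$.

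Suppose that every edge containing $y$ and $y'$ also contains $x$. Replacing the link $yy'$ by $xy'$ then gives a host tree in which $x$ has larger degree, a contradiction. Thus some edge contains $y$ but not $x$. By the maximality of $E(x)$, some edge also contains $x$ but not $y$.

Call an edge \emph{crossing} if it contains both $x$ and $y$. Every other edge lies on one side of the link $xy$. Let $W_x$ and $W_y$ be the connected components of $x$ and $y$ in the hypergraph of noncrossing edges. They are disjoint, and by the previous paragraph each has at least two vertices. The edges that meet $W_x$ without being contained in it are exactly the crossing edges, and the same holds for $W_y$.

Assume that neither set is a module. Then the crossing edges have at least two different traces on $W_x$, and at least two on $W_y$. It follows that some two crossing edges $h,h'$ differ on both sets. Indeed, take two that differ on $W_x$. If they agree on $W_y$, take a third that differs from them on $W_y$; it also differs from one of them on $W_x$.

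The set $W_x$ is a connected union of subtrees given by noncrossing edges. So it is a subtree, and each of its links lies in a noncrossing edge. Follow the tree path from $x$ to a vertex of $W_x$ that lies in exactly one of $h,h'$. This path contains a link $a_1a_2$ with $a_1\in h\cap h'$ and with $a_2$ in exactly one of $h,h'$. Let $g\subseteq W_x$ be a noncrossing edge containing this link. Choose $b_1,b_2$ and $g'\subseteq W_y$ in the same way.

On $\{a_2,a_1,b_1,b_2\}$, the edges $g$ and $g'$ have traces $\{a_2,a_1\}$ and $\{b_1,b_2\}$. The traces of $h$ and $h'$ are either
\[
\{a_1,b_1\}\ \text{and}\ \{a_2,a_1,b_1,b_2\},
\qquad\text{or}\qquad
\{a_2,a_1,b_1\}\ \text{and}\ \{a_1,b_1,b_2\}.
\]
The first case gives a fan and the second a ladder. Both contradict tameness.
\end{proof}

\subsection{Proof of the Tractability Theorem}\label{sec:proof-tractable}

We prove a statement that is general enough for the induction. A \emph{template} on $H$ specifies a finite set of sorts for each vertex $v$, a finite set of values for each edge $e$, and a set of forbidden patterns. A \emph{pattern} is a choice of one sort for each vertex and one value for each edge.

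The input gives a size $n_\sigma\ge0$ for each sort, and the domain $D_v$ is the disjoint union of the sorts of $v$. A \emph{world} assigns, for each edge $e$, a value $\lambda$ to each tuple in $\prod_{v\in e}D_v$. Its weight is the product of the indeterminates $w_{e,\lambda}$ over all these tuples. In a given world, each assignment in $\prod_{v\in V}D_v$ realizes a pattern. Let $K$ be the total weight of the worlds in which no forbidden pattern is realized.

\begin{lemma}\label{lem:template}
For every fixed template on a tame hypergraph, the polynomial $K$ is computable in time polynomial in the sizes of the sorts.
\end{lemma}

\begin{proof}
We use induction on $|V|$, for all templates simultaneously.

First remove the edges of size at most one. An empty edge has one tuple, and we sum over its values. For an edge $\{v\}$, we sum over the numbers of elements of each sort of $v$ that receive each value. Each of the polynomially many terms is a product of multinomial coefficients, a monomial, and an instance without this edge whose sorts for $v$ are the pairs (sort, value). If $V$ is empty, no edge remains and $K$ is $0$ or $1$. Otherwise Theorem~\ref{thm:decomposition} applies.

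\emph{A root $x$.} Different elements of $D_x$ occur in disjoint sets of tuples. Hence $K=\prod_\sigma K_\sigma^{n_\sigma}$, where $\sigma$ ranges over the sorts of $x$, and $K_\sigma$ is the instance obtained by deleting $x$ and fixing its sort to be $\sigma$ in the forbidden patterns.

\emph{A module $W$.} Let $S$ be the common trace in the definition of a module, with $S=\varnothing$ if no edge leaves $W$. Call the edges contained in $W$ \emph{inner}. A pattern consists of an inner part, giving the sorts on $W$ and the values of the inner edges, and an outer part.

Fix a world on the inner edges. The \emph{type} of an assignment $s\in\prod_{v\in S}D_v$ is the set of inner parts realized by the extensions of $s$ to $W$. There is a fixed number of types. Let $J_t$ be the number of assignments of type $t$, and let $G(J)$ be the total weight of the inner worlds with a given vector $J=(J_t)_t$. Only polynomially many vectors occur.

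The remaining edges depend on an assignment to $W$ only through its restriction to $S$. Let $H_2$ consist of these edges, with $W$ replaced by a single vertex that belongs to the edges meeting $W$. Give this vertex the types as its sorts. Forbid a type $t$ together with an outer part if some member of $t$ completes that outer part to a forbidden pattern. If $K_2(J)$ denotes this instance with sort sizes $J_t$, then
\[
K=\sum_J G(J)\,K_2(J).
\]

To compute $G$, let $H_1$ be the hypergraph on $W$ with the inner edges and one new edge $S$. The values of the new edge are all sets $U$ of inner parts, with weights $\pi_U$. Forbid an inner part together with $U$ exactly when it does not belong to $U$. An assignment $s$ of type $t$ may then receive precisely the values $U\supseteq t$, so this instance has total weight
\[
\sum_J G(J)\prod_t\Bigl(\sum_{U\supseteq t}\pi_U\Bigr)^{J_t}.
\]
The substitution $y_t=\sum_{U\supseteq t}\pi_U$ is unitriangular and hence invertible. We can therefore read off every $G(J)$.

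Apart from a possible empty edge, $H_1$ and $H_2$ are contained in $H$, so they are tame. Both have fewer vertices, since $2\le|W|<|V|$. The recursion has bounded depth, and at each level it makes polynomially many calls of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tractable}]
The indicator function of $\varphi$ is an integer linear combination of indicator functions of conjunctions of its universal constituents. Each conjunction is equivalent to one aligned universal sentence. Apply Lemma~\ref{lem:template} with one sort of size $n$ for each variable and the values true and false for each edge, forbidding the patterns that violate the quantifier-free part. Then substitute the given weights.
\end{proof}

\subsection{Proof of the Star-Counting Theorem}\label{sec:proof-stars}

\subsubsection{Computations as Exact Covers}

\begin{lemma}\label{lem:cover}
For every $g\in\PPone$ there are a constant $r$ and a finite set $\Gamma$ with the following property. Given $n\ge2$ in unary, one can compute in polynomial time a polynomially bounded integer $T$, a partition of $\{0,\dots,T-1\}$ into intervals, and, for each $\gamma\in\Gamma$, one of these intervals $I_\gamma$ and polynomially bounded integers $o_{\gamma,1},\dots,o_{\gamma,r}$.

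Call a set of $T$ pairs $(\gamma,i)$, with $i\in I_\gamma$, a \emph{cover} if the $rT$ numbers $i+o_{\gamma,j}$ are exactly $0,\dots,rT-1$. Then every cover uses each $i\in\{0,\dots,T-1\}$ exactly once, and the number of covers is $g(n)$.
\end{lemma}

\begin{proof}
Take a one-tape polynomial-time machine with $g(n)$ accepting paths on $1^n$. Write configurations as words over a fixed alphabet $\Lambda$, in which the scanned cell also records the state and the rule about to be applied. An accepting configuration repeats forever, and there is no symbol for a scanned cell at which the machine rejects.

Choose a polynomially bounded $\ell$ such that every path halts in fewer than $\ell$ steps and, when the input starts in the middle of a row of length $\ell$, the two cells at each end of the row stay blank and unvisited. Put $T=\ell^2$. Concatenating $\ell$ successive configurations gives a word $s_0\cdots s_{T-1}$, whose indices we read modulo $T$.

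As in the usual tableau construction, a fixed relation $\Delta\subseteq\Lambda^4$ lists the symbols that may appear in a cell, given that cell and its two neighbors in the previous row. The accepting paths correspond bijectively to the words satisfying three conditions: the first row is an initial configuration, $s_{T-1}$ is blank, and
\[
(s_{i-1},s_i,s_{i+1},s_{i+\ell})\in\Delta\qquad(0\le i<T-\ell).
\]
Indeed, these conditions force each row to be a successor of the preceding one, by induction on the position; the windows that straddle two rows see only blanks.

Split $\{0,\dots,T-1\}$ into eight intervals: $\{0\}$, the remaining initial blanks, the initially scanned cell, the rest of the input, the rest of the first row, the middle rows, the last row without $T-1$, and $\{T-1\}$. On each interval, the conditions above prescribe a fixed set of allowed windows $(s_{i-1},s_i,s_{i+1},s_{i+\ell})$. Also, for $d\in\{-1,1,\ell\}$, the function $i\mapsto(i+d)\bmod T$ is a translation on each interval. Let $\Gamma$ consist of the pairs (interval, allowed window).

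Put $r=1+3|\Lambda|$. We use the cells $0,\dots,T-1$, followed by one run of $T$ consecutively numbered cells $(d,\lambda,0),\dots,(d,\lambda,T-1)$ for each $d\in\{-1,1,\ell\}$ and $\lambda\in\Lambda$. A pair $(\gamma,i)$ with window $(\lambda_{-1},\lambda_0,\lambda_1,\lambda_\ell)$ occupies the cell $i$ and, for each $d$, the cells
\[
(d,\lambda_d,(i+d)\bmod T)\qquad\text{and}\qquad(d,\lambda,i)\quad(\lambda\ne\lambda_0).
\]
These are $r$ cells, and their numbers have the form $i+o_{\gamma,j}$. The first $T$ cells are each occupied once exactly when there is one window at each position. Given this, the cells $(d,\cdot,i+d)$ are each occupied once exactly when $\lambda_d$ in the window at $i$ equals $\lambda_0$ in the window at $i+d$. Thus covers correspond to the words above.
\end{proof}

\subsubsection{Admissible Graphs}

Fix the data of Lemma~\ref{lem:cover} and put $M=rT$. Fix also nonnegative integers $m=(m_\gamma)_{\gamma\in\Gamma}$ with sum $T$, and a prime $p>T$. Let $c(m)$ be the number of covers with $m_\gamma$ pairs of each type $\gamma$. We will determine $c(m)$ modulo $p$.

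For each $\gamma$, take left sorts $X_{\gamma,0},\dots,X_{\gamma,r}$ and right sorts $Y_{\gamma,0},\dots,Y_{\gamma,r}$, each of size $pm_\gamma$. We say that these $2r+2$ sorts have type $\gamma$. Take also an auxiliary left sort $U_\gamma$ and an auxiliary right sort $U'_\gamma$, each of size $|I_\gamma|-1$. We distinguish three kinds of pairs of sorts.
\begin{itemize}
\item The \emph{label pairs} are $(X_{\gamma,j},U'_\gamma)$ and $(U_\gamma,Y_{\gamma,j})$, for $0\le j\le r$.
\item The \emph{coupled pairs} are $(X_{\gamma,j},Y_{\gamma,0})$ for $0\le j\le r$, and $(X_{\gamma,0},Y_{\gamma,j})$ for $1\le j\le r$. For each $\gamma$, these $2r+1$ pairs form a tree on the sorts of type $\gamma$.
\item The \emph{main pairs} are $(X_{\gamma,j},Y_{\gamma',j'})$, for all $\gamma,\gamma'$ and all $j,j'\ge1$.
\end{itemize}
The \emph{label} of a vertex of type $\gamma$ is $\min I_\gamma$ plus its degree in its label pair. It always belongs to $I_\gamma$. The \emph{main degree} of a vertex is its total degree in the main pairs. A bipartite graph on these sorts is \emph{admissible} if the following conditions hold.
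\begin{enumerate}[label=(A\arabic*)]
\item Every edge belongs to a label pair, a coupled pair or a main pair.
\item A vertex with label $i$ has exactly $i+1$ neighbors in each sort coupled to its own.
\item For $j\ge1$, a vertex with label $i$ has main degree $p(i+o_{\gamma,j})$ if it lies in $X_{\gamma,j}$, and $p(M-1-i-o_{\gamma,j})$ if it lies in $Y_{\gamma,j}$.
\item The squares of the main degrees of the left vertices sum to $p^3\sum_{k=0}^{M-1}k^2$.
\end{enumerate}

The star counts and the sort sizes determine the sum, over any sort, of any quadratic polynomial in the degrees $d_\tau$. Conditions (A1)--(A3) say that certain affine functions of the degrees vanish at every vertex of a sort, or equivalently that the sums of their squares vanish. Admissibility therefore depends only on the star counts, and one call to the star-counting problem gives the number of admissible graphs.

\subsubsection{The Most Symmetric Graphs}

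For $0\le i<T$, let $I$ be the interval containing $i$ and put $b_i=\binom{|I|-1}{i-\min I}$. Define
\[
\kappa=\prod_{\gamma}(m_\gamma!)^{2r+2}\ \prod_{i=0}^{T-1}b_i^{\,2r+2}\left((p-1)\binom p{i+1}\right)^{2r+1}.
\]
Since $p>T$, the exponent of $p$ in $\kappa$ is exactly $(2r+1)T$.

\begin{lemma}\label{lem:congruence}
The number of admissible graphs is congruent to $\kappa\,c(m)$ modulo $p^{(2r+1)T+1}$.
\end{lemma}

\begin{proof}
Split each sort of type $\gamma$ into $m_\gamma$ blocks of size $p$. The group $G=(\mathbb Z/p)^{(2r+2)T}$ rotates the blocks independently and fixes the auxiliary vertices. It acts on the admissible graphs.

\emph{Bounding the stabilizer.} Let $B$ be admissible. Call two blocks in coupled sorts \emph{joined} if $B$ has an edge between them. Suppose that an element of the stabilizer of $B$ rotates one of two joined blocks nontrivially and fixes the other. Some vertex of the fixed block is then adjacent to the whole rotated block. This contradicts (A2), since $i+1\le T<p$. So on each connected component of the joining relation, a stabilizer element moves either all blocks or none. In particular, it is determined by its action on one block from each component.

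By (A2), every block is joined to a block of every sort coupled to its own. Each component therefore contains a block of each of the $2r+2$ sorts of its type, and there are at most $T$ components. Hence the stabilizer has order at most $p^T$. If its order is smaller, the size of the orbit of $B$ is divisible by $p^{(2r+1)T+1}$. It remains to show that exactly $\kappa\,c(m)$ admissible graphs have a stabilizer of order $p^T$.

\emph{Graphs with a largest stabilizer give covers.} Let $B$ be such a graph. It has exactly $T$ components, each with exactly one block from each sort of its type. For every component $\mathcal K$, the stabilizer contains an element $g_{\mathcal K}$ that moves precisely the blocks of $\mathcal K$. Consequently all vertices of a block have the same auxiliary neighbors, and hence the same label. Counting the edges between two joined blocks in two ways, using (A2), shows that their labels are equal. Thus each component has a type $\gamma$ and a single label $i\in I_\gamma$.

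A \emph{slot} is a pair $s=(\mathcal K,j)$ with $1\le j\le r$. There are $M$ slots. Each has a left block in $X_{\gamma,j}$, a right block in $Y_{\gamma,j}$, and a value $c_s=i+o_{\gamma,j}$. Let $\delta(s,s')\in[0,1]$ be the density of $B$ between the left block of $s$ and the right block of $s'$. By (A3),
\[
\sum_{s'}\delta(s,s')=c_s,\qquad\sum_{s'}\delta(s',s)=M-1-c_s.
\]
For every set $S$ of $k$ slots, it follows that
\begin{equation}\label{eq:landau}
\sum_{s\in S}(2c_s-M+1)=\sum_{s\in S,\ s'\notin S}\bigl(\delta(s,s')-\delta(s',s)\bigr)\le k(M-k),
\end{equation}
with equality when $k=M$. Equivalently, $\sum_{s\in S}c_s\le(M-1)+\dots+(M-k)$.

Number the slots so that $c_1\ge\dots\ge c_M$. Put $e_k=M-k$ and $P_k=\sum_{l\le k}(e_l-c_l)$. Then $P_k\ge0$ and $P_M=0$. By (A4) and summation by parts,
\[
0=\sum_{k=1}^M(e_k^2-c_k^2)=\sum_{k=1}^{M-1}P_k\,(1+c_k-c_{k+1}).
\]
Every $P_k$ therefore vanishes, and $c_k=M-k$ for all $k$. So the pairs $(\gamma,i)$ of the components form a cover with multiplicities $m$.

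Moreover, equality holds in \eqref{eq:landau} for every initial segment of slots. This gives $\delta(s,s')=1$ and $\delta(s',s)=0$ whenever $c_s>c_{s'}$. The row sums then give $\delta(s,s)=0$. Hence the main edges are determined by the components and their labels.

\emph{Counting the graphs for one cover.} Fix a cover with multiplicities $m$. The blocks can be assigned to its pairs in $\prod_\gamma(m_\gamma!)^{2r+2}$ ways. For the component $\mathcal K$ of a pair $(\gamma,i)$, we make three further choices.
\begin{itemize}
\item The auxiliary neighbors of its blocks can be chosen in $b_i^{2r+2}$ ways.
\item Normalize $g_{\mathcal K}$ to rotate the block in $X_{\gamma,0}$ by one step. Its nonzero rotations of the other blocks can be chosen in $(p-1)^{2r+1}$ ways.
\item For each of the $2r+1$ coupled pairs, $g_{\mathcal K}$ has $p$ orbits on the pairs of vertices from the two blocks, and each orbit is a perfect matching. We choose $i+1$ of them.
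\end{itemize}
Finally, join the left block of $s$ completely to the right block of $s'$ whenever $c_s>c_{s'}$.

The resulting graph is admissible and invariant under all the $g_{\mathcal K}$. By the upper bound, these elements generate its whole stabilizer, which has order $p^T$. All choices can therefore be recovered from the graph. The preceding analysis shows that every admissible graph with a stabilizer of order $p^T$ arises in this way. Each $i$ occurs once in the cover, so the number of choices is $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
The number of sorts depends only on $g$. By Lemma~\ref{lem:congruence}, we can divide the number of admissible graphs by $p^{(2r+1)T}$ and obtain $c(m)$ modulo $p$, because $\kappa/p^{(2r+1)T}$ is a known unit modulo $p$. Since $c(m)\le|\Gamma|^T$, polynomially many primes of polynomial size determine $c(m)$. Summing over the polynomially many vectors $m$ gives $g(n)$ for $n\ge2$. The value $g(1)$ is a constant.
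\end{proof}

\subsection{Proof of the Hardness Theorem}\label{sec:proof-hard}

\subsubsection{Introducing Sorts}

Let $H=H(Q)$. In the \emph{sorted problem} for $H$, each variable $v$ has its own fixed set $\Sigma_v$ of sorts. The input gives their sizes $n_\sigma\ge0$, and $v$ ranges over the disjoint union $D_v$ of its sorts. A tuple of the edge $e$ with sorts $s\in\prod_{v\in e}\Sigma_v$ has an indeterminate weight $w_{e,s}$. The task is to compute the generating polynomial $Z_H$ of the structures that falsify $Q$. We say that an oracle \emph{solves the sorted problem} if it does so in polynomial time for every fixed choice of the sets $\Sigma_v$.

Equivalently, we may compute the probability $P_H$ that $Q$ is false when tuples are present independently with probabilities $\pi_{e,s}$. It is obtained by substituting $w_{e,s}=\pi_{e,s}/(1-\pi_{e,s})$ and multiplying by $1-\pi_{e,s}$ for each possible tuple. Since $P_H$ is a polynomial, we may substitute arbitrary expressions for these probabilities, including negative ones.

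\begin{lemma}[Sorting]\label{lem:sorting}
An oracle for $\WFOMC_Q$ solves the sorted problem for $H(Q)$.
\end{lemma}

\begin{proof}
Number all sorts $1,\dots,k$. Let $\rho$ be the largest edge size, and put $a_\sigma=(\rho+1)^\sigma$ and $N=\sum_\sigma n_\sigma$. We may assume that $N\ge1$.

\emph{Step 1: a common sorted domain.} Let all variables range over one set with $n_\sigma$ elements of each sort $\sigma$. Give a tuple of $e$ the weight $z_{e,\mu}$, where $\mu$ is the multiset of the sorts of its entries. Let $\widetilde Z$ be the generating polynomial of the structures on this set that falsify $Q$. We first compute $\widetilde Z$.

Take a prime $p>N^\rho$. Replace each element of sort $\sigma$ by a block of size $p^{a_\sigma}$, obtaining a domain of size $n=\sum_\sigma n_\sigma p^{a_\sigma}$. Let $G_0$ be the product of cyclic groups that rotate the individual blocks. The $p$-group $G_0^V$ acts on structures: the factor indexed by $v$ moves, in every relation, the coordinate occupied by $v$. Because each relation symbol occurs only once, this action preserves the truth of $Q$. It also preserves the size of each relation.

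Nontrivial orbits have size divisible by $p$. The fixed structures are those in which every relation is a union of products of blocks, and such a structure satisfies $Q$ exactly when the induced structure on the blocks does. Therefore
\[
Z_Q(n;w)\equiv\widetilde Z\pmod p,
\qquad\text{where }z_{e,\mu}=w_e^{\,p^{a(\mu)}}\text{ and }a(\mu)=\sum_{\sigma\in\mu}a_\sigma.
\]
The number $a(\mu)$ determines $\mu$, and every exponent in $\widetilde Z$ is at most $N^\rho<p$. By uniqueness of base-$p$ expansions, this substitution sends distinct monomials to distinct monomials. We thus obtain $\widetilde Z$ modulo $p$. Its coefficients are at most $2^{|E|N^\rho}$, so Chinese remaindering gives $\widetilde Z$ exactly. All domain sizes used are polynomial in $N$.

\emph{Step 2: assigning sorts to variables.} Say that $v$ \emph{owns} the elements whose sorts lie in $\Sigma_v$. Set $z_{e,\mu}=w_{e,s}$ if $\mu$ consists of one sort $s_v\in\Sigma_v$ for each $v\in e$, and set $z_{e,\mu}=0$ otherwise. Consider an assignment all of whose tuples have nonzero weight, and let $f(v)$ be the owner of the value of $v$. Then $f$ permutes every edge.

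Call two variables \emph{twins} if they lie in the same edges. We claim that $f(v)$ is a twin of $v$. Every edge containing $v$ contains $f(v)$. Conversely, suppose that $f(v)\in e'$, and choose $e\ni v$. The permutation $f$ of $e$ preserves $e\cap e'$ and sends $v$ into this set, so $v\in e'$.

Call a tuple of nonzero weight \emph{regular} if each entry is owned by a twin of the variable in that position. By the claim, the other tuples of nonzero weight never help to satisfy $Q$. Each contributes a known factor $1+w_{e,s}$, which we divide out.

For a twin class $W$, the lists of values that can appear in regular tuples form $|W|!$ disjoint copies of $\prod_{v\in W}D_v$, all with the same weights. Every edge contains all of $W$ or none of it. The remaining polynomial is therefore $Z_H$, with the sorts of one chosen variable in each class $W$ enlarged by the factor $|W|!$. In particular, we can compute $Z_H$ whenever all sort sizes are multiples of $|V|!$.

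\emph{Step 3: arbitrary sizes.} The coefficient in $Z_H$ of a monomial of total degree $d$ is a polynomial in the sort sizes, of degree at most $d$ in each. To see this, first choose the elements that occur in some tuple and then the structure on them; unused elements do not affect $Q$. Only $d\le|E|N^\rho$ is needed. Interpolation from sizes divisible by $|V|!$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:minor}
If $H(Q)$ is not tame, then an oracle for $\WFOMC_Q$ solves the sorted problem for one of $\Cyc_3$, $\Lad$ and $\Fan$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sorting}, the oracle solves the sorted problem for $H(Q)$. A variable can be deleted by giving it a one-element domain, and an edge by giving it probability $1$. The oracle therefore solves the sorted problem for a cycle, the ladder or the fan. It remains to shorten $\Cyc_k$ when $k\ge4$.

Give $x_1$ and $x_2$ domains of sizes $i$ and $j$, and the other variables domains of size $n$. For a relation $F\subseteq[i]\times[j]$ on the edge $\{x_1,x_2\}$, let $P(F)$ be the conditional probability that the query is false. From $P_{\Cyc_k}$ we can extract
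\[
G(i,j)=\sum_{F\subseteq[i]\times[j],\ |F|=n}P(F).
\]
The value $P(F)$ is unchanged when elements of $[i]$ or $[j]$ that do not occur in $F$ are removed. By inclusion--exclusion,
\[
\sum_{i,j=0}^n(-1)^{i+j}\binom ni\binom nj\,G(i,j)
\]
is the sum of $P(F)$ over the $n!$ perfect matchings $F\subseteq[n]\times[n]$. A perfect matching identifies $x_1$ with $x_2$, so each summand is the probability that the query for $\Cyc_{k-1}$ is false on $[n]$. We can thus simulate an oracle for that query, and apply Lemma~\ref{lem:sorting} again.
\end{proof}

\subsubsection{Measuring Star Counts}

Fix the sets of sorts of a star-counting problem on $X\times Y$. The next lemma extracts coefficients of polynomials from sums of products of their powers.

\begin{lemma}\label{lem:probes}
Associate with each $B\subseteq X\times Y$ two integer polynomials $I_B$ and $I'_B$ in a fixed number of indeterminates. Suppose that, for every fixed $h$, an oracle allows us to compute in polynomial time
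\begin{equation}\label{eq:probes}
\sum_B\ \prod_{j=1}^h I_B(z^{(j)})^{N_j}\,I'_B(z'^{(j)})^{N'_j},
\end{equation}
where the $z^{(j)},z'^{(j)}$ are separate tuples of indeterminates and the $N_j,N'_j$ are given in unary. Fix a finite list of coefficients of $I_B$ and $I'_B$ whose values lie between $0$ and $(|X|+|Y|)^3$. Then the oracle allows us to compute in polynomial time the number of graphs $B$ with each vector of values of these coefficients.
\end{lemma}

\begin{proof}
For a polynomial $I$ and an exponent vector $\alpha$, form the finite difference
\[
\Delta_\alpha I=\sum_{0\le\nu\le\alpha}(-1)^{|\alpha|-|\nu|}\prod_i\binom{\alpha_i}{\nu_i}\,I(\varepsilon\nu).
\]
This operator annihilates $z^\mu$ unless $\mu\ge\alpha$ in every coordinate. Writing $\alpha!=\prod_i\alpha_i!$, we obtain
\[
\Delta_\alpha I=\alpha!\,\bigl([z^\alpha]I\bigr)\,\varepsilon^{|\alpha|}+O(\varepsilon^{|\alpha|+1}).
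\]
Let $c_1(B),\dots,c_l(B)$ be the listed coefficients, and let $\Delta_1(B),\dots,\Delta_l(B)$ be the corresponding differences. These involve only a fixed number of specializations of $I_B$ and $I'_B$. By the multinomial theorem, $\sum_B\prod_i\Delta_i(B)^{k_i}$ is a linear combination of polynomially many specializations of \eqref{eq:probes}. Its coefficient at the lowest possible power of $\varepsilon$ is a known nonzero multiple of the moment $\sum_B\prod_ic_i(B)^{k_i}$. The moments with all $k_i\le(|X|+|Y|)^3$ determine the required numbers, by inverting one Vandermonde matrix for each coordinate.
\end{proof}

\begin{lemma}\label{lem:three}
An oracle that solves the sorted problem for $\Cyc_3$, $\Fan$ or $\Lad$ also solves the star-counting problem.
\end{lemma}

\begin{proof}
In each case $x$ and $y$ range over $X$ and $Y$ with their given sorts. We write $\sigma(x)$ and $\tau(y)$ for the sorts of elements.

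\emph{The triangle.} Let the variables be $x,y,u$. Give the tuples on $\{x,y\}$ weight $1$, and let $B$ be the complement of their relation. Give $u$ sorts of sizes $N_1,\dots,N_h$. For $u$ in the $j$-th sort, give $(x,u)$ the weight $z^{(j)}_{\sigma(x)}$ and $(y,u)$ the weight $z^{(j)}_{\tau(y)}$. An element $u$ lies in no triangle exactly when its neighborhoods $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $X'\times Y'\subseteq B$. Hence $Z_{\Cyc_3}$ has the form \eqref{eq:probes}, with $I'_B=1$ and
\[
I_B(z)=\sum_{X'\times Y'\subseteq B}\ \prod_{x\in X'}z_{\sigma(x)}\prod_{y\in Y'}z_{\tau(y)}.
\]
For a sort $\sigma$ on either side, the coefficient of $z_\sigma z^\mu$ is $N_{\sigma,\mu}(B)$. Lemma~\ref{lem:probes} applies.

\emph{Common setup for the fan and the ladder.} The domain of $u$ consists of one special element $u_0$ and sorts of sizes $N_1,\dots,N_h$. The domain of $v$ consists of $v_0$ and sorts of sizes $N'_1,\dots,N'_h$. The tuples $A(u_0,x)$ and $C(y,v_0)$ have probability $1$. For $u$ and $v$ in their $j$-th sorts, $A(u,x)$ has probability $a^{(j)}_{\sigma(x)}$ and $C(y,v)$ has probability $a'^{(j)}_{\tau(y)}$. Define
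\begin{align*}
I_B(a,z)&=\prod_{x\in X}\Bigl(1-a_{\sigma(x)}+a_{\sigma(x)}\prod_\tau(1+z_\tau)^{d_\tau(x)}\Bigr),\\
I'_B(a',z')&=\prod_{y\in Y}\Bigl(1-a'_{\tau(y)}+a'_{\tau(y)}\prod_\sigma(1+z'_\sigma)^{d_\sigma(y)}\Bigr).
\end{align*}
For $\mu\ne0$, the coefficient of $a_\sigma z^\mu$ in $I_B$ is $N_{\sigma,\mu}(B)$. The star counts of the right sorts occur in $I'_B$ in the same way.

Given the relations $A$ and $C$, put
\[
\xi_{xy}=\prod_{j=1}^h\ \prod_{\substack{u\text{ in sort }j\\A(u,x)}}\bigl(1+z^{(j)}_{\tau(y)}\bigr),
\qquad
\eta_{xy}=\prod_{j=1}^h\ \prod_{\substack{v\text{ in sort }j\\C(y,v)}}\bigl(1+z'^{(j)}_{\sigma(x)}\bigr).
\]
The tuples of $A$ and $C$ are independent. Hence, for any graphs $B$ and $B'$,
\begin{equation}\label{eq:average}
\mathbb E\prod_{(x,y)\in B}\xi_{xy}\prod_{(x,y)\in B'}\eta_{xy}
=\prod_{j=1}^hI_B(a^{(j)},z^{(j)})^{N_j}\,I'_{B'}(a'^{(j)},z'^{(j)})^{N'_j}.
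\end{equation}

\emph{The fan.} Give the tuples $B(x,y)$ probability $1/2$. For $u$ and $v$ in their $j$-th sorts, give $D(u,x,y,v_0)$ probability $-z^{(j)}_{\tau(y)}$ and $D(u_0,x,y,v)$ probability $-z'^{(j)}_{\sigma(x)}$. All other $D$-tuples have probability $0$. Given $A$, $B$ and $C$, the query is false with probability $\prod_{(x,y)\in B}\xi_{xy}\eta_{xy}$. By \eqref{eq:average}, the polynomial $2^{|X||Y|}P_{\Fan}$ has the form \eqref{eq:probes}, and Lemma~\ref{lem:probes} applies.

\emph{The ladder.} Let $t$ be a new indeterminate, and give $L(u_0,x,y)$ and $R(x,y,v_0)$ probability $1-t$. For $u$ and $v$ in their $j$-th sorts, give $L(u,x,y)$ probability $-z^{(j)}_{\tau(y)}$ and $R(x,y,v)$ probability $-z'^{(j)}_{\sigma(x)}$.

Condition on $A$ and $C$. For a pair $(x,y)$, the formula $\exists u\,(A(u,x)\wedge L(u,x,y))$ fails with probability $t\xi_{xy}$, and $\exists v\,(R(x,y,v)\wedge C(y,v))$ fails with probability $t\eta_{xy}$. All these events are independent, so the query is false with probability
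\[
\prod_{(x,y)\in X\times Y}\bigl(t\xi_{xy}+t\eta_{xy}-t^2\xi_{xy}\eta_{xy}\bigr).
\]
The coefficient of $t^{|X||Y|}$ in this product is
\[
\prod_{(x,y)\in X\times Y}(\xi_{xy}+\eta_{xy})=\sum_B\ \prod_{(x,y)\in B}\xi_{xy}\prod_{(x,y)\in\overline B}\eta_{xy},
\]
where $\overline B$ is the complement of $B$. By \eqref{eq:average}, its expectation has the form \eqref{eq:probes} for the polynomials $I_B$ and $I'_{\overline B}$. Lemma~\ref{lem:probes} now counts the graphs by the left star counts of $B$ and the right star counts of $\overline B$. The latter determine the right star counts of $B$, because complementation replaces each degree $d_\sigma(y)$ by $|\sigma|-d_\sigma(y)$.
\end{proof}

\subsubsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $g\in\PPone$. Theorem~\ref{thm:stars} reduces $g$ to a star-counting problem with a fixed number of sorts. By Lemmas~\ref{lem:minor} and~\ref{lem:three}, an oracle for $\WFOMC_Q$ solves this problem. The number of sorts and the number of composed reductions depend only on $g$ and $Q$, so the whole computation takes polynomial time.
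\end{proof}

\end{document}
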